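\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Topological Invariance of Equivariant Seiberg--Witten Floer Homology
without Obstruction Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\csd}{\mathcal C}
\newcommand{\pp}{\mathfrak p}
\newcommand{\pf}{\noindent\underline{Proof:} }
\newcommand{\epf}{\par\noindent$\diamond$\par\medskip}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\begin{verse}{\em
Es ist eine alte Geschichte,\\
doch bleibt sie immer neu.\\[.1in]
(H. Heine)}
\end{verse}

Ever since \cite{Fl}, the invariance of Floer groups has been proved by
continuation. One joins two choices of auxiliary data by a path, counts
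solutions on the resulting cylinder, and reverses the path to get an inverse.
For the Seiberg--Witten equations on a rational homology sphere there is an
obstacle. The cylinder carries a reducible solution, whose index is the
spectral flow of the Dirac operator. If this is not zero, it is negative in one
of the two directions, and then the reducible solution cannot be made regular.

Marcolli and Wang \cite{MW}, following Austin and Braam \cite{AB}, constructed
a $U(1)$-equivariant Floer complex. Their main theorem
\cite[Theorem 6.1]{MW} says that its homology depends on the metric and
perturbation only through a shift of the grading. To prove it they glue the
obstructed solution by means of obstruction bundles, relate the zeroes of the
obstruction sections to relative Euler classes, and correct the chain map and
the chain homotopy term by term.

Other treatments of the obstacle each bring in a further construction. Wang and
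Ye \cite{WY} break the symmetry of the Dirac equation, which requires new a
priori estimates and a passage through singular chains. Kronheimer and Mrowka
\cite{KM} blow up the reducible locus and glue boundary-obstructed
trajectories. Manolescu \cite{Man} uses the Conley index of a finite
dimensional approximation, and the way back to a Morse complex is the subject
of the monograph \cite{LM}. For instantons, Daemi and Miller Eismeier
\cite{DME} modify the moduli spaces near the obstructed solution and map into a
suspended complex. The work closest to ours is that of Fr\o yshov \cite{Fr4}.
He shows that, for adjacent chambers, the continuation map on the homology of
the irreducible critical points is an isomorphism outside two degrees. He
treats those two degrees by giving the cylinder an extra end, modelled on
$S^3$, which corrects the index.

We show that no further construction is needed. Take the continuation map
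across one wall, in the direction in which the reducible solution is regular.
The reversed cylinder is used only where a dimension count keeps the obstructed
solution out of the compactification. This already shows that the cone of the
map on irreducible complexes has homology in a {\em single} degree. The rank of
that homology is therefore an Euler characteristic, and a three-dimensional
cobordism shows that it is one. A parity argument then shows that this one
class cancels against the two reducible critical points. Thus no obstructed
solution is glued, no model of the bifurcation at the wall is used, and no sign
has to be computed at the wall.

The separate ingredients have precedents. The dimension count is in substance
the one behind Fr\o yshov's range of degrees. The jump of the Euler
characteristic is due to Chen \cite{Chen}, Lim \cite{Lim}, and Marcolli and
Wang. The parity statement is the reduction modulo two of an identity in
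\cite[Section 6.3]{MW}. Our block matrices are of the kind used for instantons
in \cite{Don,DS}. We prove each of these statements below. What we add is the
observation that together they imply the invariance theorem. In
\cite[Section 7.2]{MW} and in \cite{Fr4} the deduction runs the other way, from
the Floer groups to the Euler characteristic.

The paper is organized as follows. Section 2 introduces the moduli spaces.
Theorem \ref{standard} states the results we quote, namely compactness,
transversality at irreducible solutions, and oriented gluing of {\em regular}
solutions. They are the results needed to define the complex and to prove
invariance within one chamber, and we take them from \cite{Fr2,Fr3}. No result
of \cite{MW} is used. Section 3 describes the complex and the unobstructed
continuation maps. The main result, Theorem \ref{main}, is stated at the start
of Section 4 and proved there for zero spectral flow. The three ingredients are
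Lemmas \ref{euler}, \ref{range} and \ref{odd}. Proposition \ref{wall} combines
them, and Section 4.3 completes the proof.

\subsection{The equations on the three-manifold}

Let $Y$ be a closed oriented three-manifold with $b_1(Y)=0$. Fix a
$Spin_c$-structure, a flat connection $A_0$ on its determinant line, and a base
point $o\in Y$. A metric $g$ and an imaginary 1-form $\nu$ determine a
Chern--Simons--Dirac functional $\csd$, with critical point equations
\begin{equation}\label{crit}
*(F_A-d\nu)=\sigma(\psi,\psi),\qquad \partial_A\psi=0 .
\end{equation}
There is one reducible critical point $\theta=[A_0+\nu,0]$. We normalize
$\csd(\theta)=0$ and write $\partial^g_\nu$ for the Dirac operator of
$A_0+\nu$.

The pair $(g,\nu)$ is {\em non-degenerate} if all its critical points are. This
is the generic condition under which the Floer complex is defined. It implies
that $\ker\partial^g_\nu=0$ and that there are finitely many critical points.
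We write $x,y,z$ for arbitrary critical points and $a,b,c$ for irreducible
ones. Modulo gauge transformations equal to $1$ at $o$, a critical point
becomes a $U(1)$-orbit $O_x$, which is a circle unless $x=\theta$.

The spectral flow $SF$ of a path $(g_t,\nu_t)$ between non-degenerate pairs is
the real index of $\frac{\partial}{\partial t}+\partial^{g_t}_{\nu_t}$. It is
even and additive, and it depends only on the endpoints. For each pair, the
Morse index $\mu(x)$ is defined by the spectral flow of the Hessian, up to an
additive constant. Except in the statement of Theorem \ref{main}, we choose the
constants so that each $\mu(\theta)$ is even and
$\mu(\theta_0)-\mu(\theta_1)=SF$.

\section{Boundary structure}

\subsection{Framed moduli spaces}

The flow equations are perturbed by adding a self-dual form $P(\bA,\Psi)$ to
the curvature equation. The perturbations exhibited for this purpose in
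\cite{MW} are those of \cite{Fr1}, and we use them in the form given in
\cite[Section 3]{Fr2}. Their parameter is a 2-form $\pp$ on $Y\times\RR$ which
vanishes over a fixed neighborhood of the critical values of $\csd$. The term
$P$ is obtained by pulling $\pp$ back along a smoothed version of the function
$t\mapsto\csd(A(t),\psi(t))$. By construction there are constants
$c,\epsilon,L>0$ such that $|P|\le c\|\pp\|$ and
\begin{equation}\label{Pzero}
P=0\ \hbox{ on } Y\times\{t\}\qquad\hbox{whenever}\qquad
\int_{t-L}^{t+L}|\csd(A(s),\psi(s))|\,ds<\epsilon .
\end{equation}

A {\em cylinder} $W$ consists of a path $(g_t,\nu_t)$, constant and
non-degenerate for large $|t|$, together with the equations
\begin{equation}\label{SW}
F^+_{\bA}-d^+\nu=\Psi\cdot\bar\Psi+\omega+P(\bA,\Psi),\qquad D_{\bA}\Psi=0
\end{equation}
on $(Y\times\RR,\,g_t+dt^2)$. Here $\nu$ is the path $\nu_t$ regarded as a
1-form, and $\omega$ is a compactly supported imaginary self-dual form. The
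term $P$ is the flow perturbation of each end, cut off so as to vanish within
distance $L$ of the region where the path varies. (A term $\rho\cdot\Psi$ in
the Dirac equation, as in \cite{MW}, is moved into $\omega$ by translating
$\bA$.)

Given cylinders $W_{01}$, $W_{12}$, $W_{02}$, where $W_{ij}$ goes from
$(g_i,\nu_i)$ to $(g_j,\nu_j)$, a {\em homotopy} $H$ is a one-parameter family
of such equations. It starts at $W_{02}$ and ends with $W_{01}$ and $W_{12}$
joined by a neck whose length $T$ tends to infinity. The neck carries the flow
perturbation of $(g_1,\nu_1)$. Homotopies exist because the space of pairs is
convex.

Each argument below involves finitely many paths and homotopies. These are
fixed first. The parameters $\omega$ and $\pp$ are then taken small and in a
residual set, and we say they are {\em small and generic}. By the
Kuratowski--Ulam theorem, a generic choice on a given cylinder extends to a
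generic choice on the auxiliary ones.

Fix a representative $\tilde x$ of each critical point. Let $F_W(x,y)$ be the
space of solutions of (\ref{SW}) in temporal gauge which tend to $\tilde x$ as
$t\to-\infty$, and to $\lambda\tilde y$ as $t\to+\infty$, for some gauge
transformation $\lambda$ on $Y$. This $\lambda$ is unique if we require
$\lambda(o)=1$ when $y$ is reducible. Set
\[ h=\lambda(o):\ F_W(x,y)\to U(1). \]
Thus $F_W(x,y)$ is a fiber of the endpoint map $\M(O_x,O_y)\to O_x$ of the
framed moduli space, and $h$ is the other endpoint map. If $x$ is irreducible,
$F_W(x,y)$ is the ordinary moduli space. If $x=\theta$, it is the whole framed
moduli space. In that case the constant gauge transformations $U(1)$ act on it,
freely on the irreducible solutions, and $h$ is equivariant when $y$ is
irreducible.

In the same way we define $F(x,y)$, using non-constant flow lines modulo
translation, and the parameterized space $F_H(x,y)$ of a homotopy. The virtual
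dimensions of $F(x,y)$, $F_W(x,y)$ and $F_H(x,y)$ are respectively
\begin{equation}\label{dim}
\mu(x)-\mu(y)-1,\qquad \mu(x)-\mu(y),\qquad \mu(x)-\mu(y)+1 .
\end{equation}

\subsection{Convergence and gluing}

A {\em broken solution} is a finite chain of elements of these spaces, each
starting at the critical point where the previous one ends. For $F$, all the
pieces are flow lines. For $F_W$, one piece is a solution on $W$ and the others
are flow lines. For $F_H$, apart from flow lines, there is either one piece in
a parameterized space, or (at $T=\infty$) one piece on $W_{01}$ and a later one
on $W_{12}$. A chain $(\gamma_1,\gamma_2)$ stands for the path $\gamma_1$
followed by $\lambda_1\gamma_2$, where $\lambda_1$ belongs to $\gamma_1$ as
above. In particular, the usual $U(1)$ gluing parameter at $\theta$ is
contained in the factor which starts at $\theta$.

\begin{thm}[Fr\o yshov]\label{standard}
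Let $X$ be one of $F(x,z)$, $F_W(x,z)$, $F_H(x,z)$, with small generic
perturbations.

(a) Every irreducible solution is a regular point of $X$. Near a regular point,
$X$ is a manifold of the dimension (\ref{dim}).

(b) Adding the broken solutions gives a compact space $X^*$. If $z$ is
irreducible, $h$ extends continuously to $X^*$ as the product of its values on
the pieces. A sequence of solutions whose perturbations $\omega,\pp$ tend to
zero has a subsequence converging to a possibly broken solution of the
unperturbed equations.

(c) Near a broken solution with two pieces, both regular, $X^*$ is a
topological manifold whose boundary is the product of the two moduli spaces.
The pieces and the intermediate critical point may be reducible.

(d) The regular parts can be oriented so that these boundaries are
\begin{align*}
\partial F&=(-1)^{r}\,F\times F,\\
\partial F_W&=-F\times F_W+(-1)^{r}\,F_W\times F,\\
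\partial F_H&=F_{W_{01}}\times F_{W_{12}}-F_{W_{02}}
   +(-1)^{r}\,F\times F_H+(-1)^{r}\,F_H\times F .
\end{align*}
Each product is summed over the intermediate critical point, and $r$ is the
dimension of its first factor.
\end{thm}

For (a) see \cite[Section 8]{Fr2}. For (b) see
\cite[Theorems 1.3 and 1.4, Sections 6 and 7]{Fr2}. The assertion about $h$
expresses the exponential decay on long necks, by which paths in temporal gauge
converge to the concatenated path. For (c), (d) and parameterized moduli spaces
see \cite[Sections 2--5]{Fr3}, where framed moduli spaces and reducible limits
are included. We have written (d) with the usual conventions of Morse theory:
before dividing by translations, gluing preserves the product orientation, and
a translation or homotopy parameter is written first. Nothing is asserted about
gluing a solution that is not regular.

\begin{rem}\label{circle}
If one of these spaces starts at a reducible critical point and contains an
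irreducible solution, then its dimension is at least one, since it contains a
free $U(1)$-orbit of regular points.
\end{rem}

\subsection{The reducible solution}

\begin{lem}\label{reducible}
For small perturbations, a cylinder carries exactly one reducible solution up
to gauge, and so does each member of a homotopy. If $SF\geq0$ and the
perturbations are generic, this solution is regular. Reducible flow lines are
constant.
\end{lem}

\pf Write a reducible solution as $\bA=A_0+\nu+\alpha$, so that
$d^+\alpha=\omega+P$. The limits of $\alpha$ at the ends are closed forms.
Hence $\int d\alpha\wedge d\alpha=0$, and
$\|d\alpha\|=\sqrt2\,\|d^+\alpha\|$ in $L^2$.

Where the path is constant, $\csd(A(t),0)$ is a multiple of
$\int_Y\alpha\wedge d\alpha$, so it is bounded by a constant times
$\|d\alpha\|^2_{L^2(Y\times\{t\})}$. By (\ref{Pzero}) there is an
$\epsilon'>0$ such that $P$ vanishes at time $t$ unless
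\[ \|d\alpha\|^2_{L^2(Y\times[t-L,t+L])}\geq\epsilon' . \]
The set of such times has measure at most $2L\|d\alpha\|^2/\epsilon'$, whence
$\|P\|\le c'\|\pp\|\,\|d\alpha\|$. For small $\pp$ this gives
$\|d\alpha\|\le3\|\omega\|$. For small $\omega$ it follows that $P$ vanishes at
and near the solution. The constants do not depend on the length of a neck. So
the reducible solutions are those of the linear equation $d^+\alpha=\omega$,
which has exactly one solution up to gauge because $b_1(Y)=0$. Taking
$\omega=0$ gives the claim on flow lines.

Since $d^+$ is surjective, the solution is regular exactly when
$\ker D^*_{\bA}=0$. Consider the pairs $(\omega,[\xi])$ with $\xi\ne0$ and
$D^*_{\bA}\xi=0$, where $\xi$ is taken up to complex scalars. Adding $d^+\rho$
to $\omega$, with $\rho$ supported in a fixed ball, adds $\rho$ to $\bA$. A
spinor orthogonal to the image of the linearized equation is therefore harmonic
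and orthogonal to all $\rho\cdot\xi$. It vanishes at the points of the ball
where $\xi\neq0$, and hence everywhere, by unique continuation for both
spinors. So the pairs form a manifold, whose projection to $\omega$ has index
$-SF-2\le-2$. By the Sard--Smale theorem there are no such pairs for generic
$\omega$, even with one more parameter.
\epf

We call a cylinder {\em unobstructed} if $SF\geq0$. All solutions on it are
then regular.

\section{Equivariant homology}

\subsection{The equivariant complex}

For a non-degenerate pair, let $V$ be the real vector space spanned by all the
critical points, graded by $\mu$. Let $\bar V=V/\RR\theta$, with projection
$\pi$.

A zero-dimensional moduli space from $x$ to $y$ has a signed number of points
$n_{xy}$. A one-dimensional moduli space from $x$ to an irreducible $c$ has a
{\em winding} $m_{xc}\in\RR$, the total change of $\frac1{2\pi}\arg h$ along
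its compactification. These numbers define operators
\[ V\to V,\quad x\mapsto\sum_y n_{xy}\,y,\qquad\qquad
   V\to\bar V,\quad x\mapsto\sum_c m_{xc}\,c, \]
between the spaces attached to the two ends. We call them $\delta,v$ for flow
lines, $f,w$ for an unobstructed cylinder, and $k,l$ for a homotopy of
unobstructed cylinders. By Remark \ref{circle}, $n_{\theta b}=0$. Hence
$\delta\theta=0$, and $\delta,f,k$ induce operators $\bar\delta,\bar f,\bar k$
on the quotients $\bar V$.

\begin{lem}\label{stokes}
These operators satisfy
\begin{align}
\delta^2&=0, & v\delta&=\bar\delta v,\label{id1}\\
\delta f&=f\delta, & vf-\bar fv&=w\delta+\bar\delta w,\label{id2}\\
f_{02}-f_{12}f_{01}&=\delta k+k\delta, &
w_{02}-w_{12}f_{01}-\bar f_{12}w_{01}&=l\delta-\bar kv+vk-\bar\delta l .
\label{id3}
\end{align}
\end{lem}

\pf All the solutions involved are regular. The identities on the left count
the boundary points of the one-dimensional spaces in Theorem \ref{standard}(d).

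Now let $X$ be two-dimensional, with irreducible final point. The
zero-dimensional strata of $X^*$ form a finite set $S$, and $X^*\setminus S$ is
an oriented surface with boundary. Deform $h$, without changing it on $S$, so
that it is locally constant near $S$. This changes no winding. A circle-valued
map has degree zero on the boundary of a compact oriented surface. Applying
this to a large compact part of $X^*\setminus S$, we see that the windings over
the boundary strata add up to zero.

On a stratum $X_1\times X_2$ we have $h=h_1h_2$. Its winding is
$n(X_1)\,m(X_2)$ if $\dim X_1=0$. It is $m(X_1)\,n(X_2)$ if $\dim X_2=0$, and
then the intermediate point is irreducible by Remark \ref{circle}. Inserting
the signs of (d) gives the identities on the right.
\epf

Let $\Omega$ have degree two, and let $u$ act on $\RR[\Omega]$ by
$u\Omega^n=\Omega^{n-1}$, $u1=0$. The equivariant Floer complex is
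\begin{equation}\label{D}
C_*(g,\nu)=\RR[\Omega]\otimes(V\oplus\bar V[1]),\qquad
D=\begin{pmatrix}\delta&0\\ v-u\pi&-\bar\delta\end{pmatrix},
\end{equation}
where $\bar V[1]_q=\bar V_{q-1}$. By (\ref{id1}), $D^2=0$. The equivariant
cochain complex is the graded dual.

\subsection{Chain maps}

For an unobstructed cylinder, and for a homotopy of such, set
\begin{equation}\label{I}
I_W=\begin{pmatrix}f&0\\ w&\bar f\end{pmatrix},\qquad
H=\begin{pmatrix}k&0\\ l&-\bar k\end{pmatrix}.
\end{equation}
Multiplying out, (\ref{id2}) and (\ref{id3}) become
\begin{equation}\label{compose}
DI_W=I_WD,\qquad I_{W_{02}}-I_{W_{12}}I_{W_{01}}=DH+HD .
\end{equation}

These are the operators which \cite{MW} defines by pulling invariant forms back
along one endpoint map and pushing them forward along the other. Indeed, let
$a\in V$ stand for the normalized invariant 1-form $\eta_a$ on $O_a$, let
$a\in\bar V[1]$ stand for the function $1_a$, and let $\theta$ stand for
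$1_\theta$. The framed moduli space starting at $O_a$ is $U(1)\times X$, where
$X$ is our fiber, and its endpoint maps are $(\zeta,\gamma)\mapsto\zeta$ and
$(\zeta,\gamma)\mapsto\zeta h(\gamma)$. The forms have degree at most one. So
pull-back and push-forward gives the number of points when $\dim X=0$, the
winding when $\dim X=1$, and zero otherwise, up to sign conventions. The same
holds for spaces starting at $\theta$. Our $m_{\theta c}$ is called
$n_{\theta c}$ in \cite{MW}.

By an {\em equivalence} we mean an $\RR[u]$-linear chain homotopy equivalence.

\begin{lem}\label{constant}
If the path of $W$ is constant, then $f$, $\bar f$ and $I_W$ are isomorphisms
of complexes. The parameters $\pp$ at the two ends may be different.
\end{lem}

\pf Let the perturbations tend to zero and apply Theorem \ref{standard}(b). If
$F_W(x,y)$ stays non-empty, there is a chain of unperturbed gradient lines from
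$x$ to $y$. So either $\csd(x)>\csd(y)$, or $x=y$ and the limit is the constant
solution. The constant solution is regular of index zero, so it persists
uniquely. Thus, for small perturbations, $f$ and $\bar f$ are triangular with
diagonal entries $\pm1$. Then $I_W$ is invertible by (\ref{I}).
\epf

The mapping cone of $I_W$ has the form $\RR[\Omega]\otimes E$, where $E$ is
finite dimensional. Its differential is $B=B_0+uB_1$, with $B_0$ and $B_1$
acting on $E$.

\begin{lem}\label{contract}
The map $I_W$ is an equivalence if and only if $(E,B_0)$ is acyclic. In that
case a homotopy inverse is the block, from the target of $I_W$ to its source,
of the finite sum
\begin{equation}\label{G}
G=G_0\sum_{n\geq0}(-u)^n(B_1G_0+G_0B_1)^n,\qquad
G_0=B_0^{T}(B_0B_0^{T}+B_0^{T}B_0)^{-1}.
\end{equation}
Transposes refer to the basis given by the critical points.
\end{lem}

\pf An equivalence restricts to a homotopy equivalence between the kernels of
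$u$, and the cone of this restriction is $(E,B_0)$.

Conversely, if $(E,B_0)$ is acyclic, then $G_0$ is defined and
$B_0G_0+G_0B_0=1$. So $BG_0+G_0B=1+uN$, with $N=B_1G_0+G_0B_1$, and this
operator commutes with $B$. Since $N$ raises the degree on $E$ by two, it is
nilpotent. Hence $G=G_0(1+uN)^{-1}$ satisfies $BG+GB=1$. The blocks of this
identity say that the stated block of $G$ is a chain map and a two-sided
homotopy inverse of $I_W$.
\epf

\section{Topological invariance}

\begin{thm}\label{main}
Let $Y$ be an integral or rational homology sphere with a $Spin_c$-structure.
Let $(g_t,\nu_t)$ be any path between non-degenerate pairs $(g_0,\nu_0)$ and
$(g_1,\nu_1)$, with spectral flow $SF$. Grade each complex so that its
reducible point has degree zero. For small generic perturbations, the moduli
spaces on the cylinder over the path determine an $\RR[u]$-linear chain
homotopy equivalence
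\[ I:\ C_*(g_0,\nu_0)\longrightarrow C_{*+SF}(g_1,\nu_1). \]
If $SF\geq0$, it is the continuation map $I_W$ of (\ref{I}). If $SF<0$, it is
given by (\ref{G}) in terms of the moduli spaces of the same path run
backwards. In particular, the equivariant Floer homology and cohomology groups
of the two pairs are isomorphic, up to a shift of the grading by $SF$.
\end{thm}

\noindent\underline{Proof, Part I: zero spectral flow.}
Both the path and its reverse are unobstructed. Compose $I_W$, on either side,
with the map of a cylinder over the reversed path. By (\ref{compose}) the
result is homotopic to the map of a constant path, which is an isomorphism by
Lemma \ref{constant}. So $I_W$ has a left and a right homotopy inverse, and it
is an equivalence.
\epf

\subsection{The Euler characteristic}

Write $\chi(g,\nu)=\sum_a(-1)^{\mu(a)}$ for the Euler characteristic of
$\bar V$.

\begin{lem}\label{euler}
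Any two non-degenerate pairs are joined by a path which is non-degenerate for a
dense set of times, and along which $\ker\partial^{g_t}_{\nu_t}\ne0$ at only
finitely many times, called crossings. If two non-degenerate times $t_-<t_+$
enclose exactly one crossing, then between them $SF=\pm2$ and $\chi$ changes by
$\pm1$.
\end{lem}

\pf Start with any path, parameterized by $[0,1]$. For a spinor $\phi$, let
$\alpha_t(\phi)$ be the unique co-closed form such that $*d\alpha_t(\phi)$ is
the co-closed part of $\sigma(\phi,\phi)$, for the metric $g_t$. Set
\[ Z=\bigl\{(t,s,\phi)\ :\ s\geq0,\ \ \|\phi\|_{L^2}=1,\ \
   \partial^{g_t}_{\nu_t+s\alpha_t(\phi)}\phi=0\bigr\}/U(1). \]
The form $\sigma(\phi,\phi)$ is co-closed when $\phi$ is harmonic. So the part
of $Z$ with $s>0$ is the parameterized space of irreducible solutions
$[A_0+\nu_t+s\alpha_t(\phi),\sqrt s\,\phi]$ of (\ref{crit}), with the
connection eliminated. The part with $s=0$ is the union of the projective
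spaces of the kernels of $\partial^{g_t}_{\nu_t}$. The Weitzenb\"ock bound on
$\sup|\psi|$ bounds $s$, and it bounds $s\alpha_t(\phi)$ in every $L^p_1$.
Elliptic estimates then show that $Z$ is compact.

\medskip
\noindent{\bf Claim:} For a generic path $\nu_t$ with the given endpoints, $Z$
is a one-manifold transverse to $\{s=0\}$.
\medskip

The equation takes values in the real orthogonal complement of $i\phi$, and it
has index one. At $t=0,1$ it is regular by non-degeneracy. For $0<t<1$, let
$\xi\perp i\phi$ be orthogonal to all the variations in $\nu_t$ and $\phi$.
Then $\xi$ is orthogonal to $\rho\cdot\phi$ for every imaginary 1-form $\rho$.
The variation of $\alpha_t(\phi)$ contributes a term of this same form, so
$\xi$ also satisfies the same Dirac equation as $\phi$. The first condition
gives $\xi=i\beta\phi$ where $\phi\ne0$, for a real function $\beta$. The
second gives $d\beta=0$. By unique continuation $\xi$ is a constant real
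multiple of $i\phi$, so $\xi=0$. We have not varied $s$, so this applies also
to the equation restricted to $s=0$. The Sard--Smale theorem proves the Claim.

It follows that $Z\cap\{s=0\}$ is finite. So there are finitely many crossings,
and at each the kernel is a complex line $\CC\phi$. Regularity at $s=0$ says
that $\langle(\frac{d}{dt}\partial^{g_t}_{\nu_t})\phi,\phi\rangle\ne0$. Thus
one complex eigenvalue changes sign, and $SF=\pm2$. Away from the crossings,
the non-degenerate times are the regular values of $t:Z\to[0,1]$, and these are
dense.

Consider the part of $Z$ over $[t_-,t_+]$. Exactly one of its arcs has an end
at $s=0$. The other end of that arc contributes $\pm1$ to the change in $\chi$.
The remaining arcs contribute nothing, by the usual cobordism argument
(cf.\ \cite{Ta}). Namely, their tangent line is the determinant line of the
Hessian. Where the Hessian is invertible, the canonical orientation of this
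line is the one with $dt>0$. The canonical orientations at the two ends of an
arc differ by the parity of the spectral flow of the Hessian. So the two ends
have indices of equal parity if they lie over different times, and of opposite
parity if they lie over the same time.
\epf

\subsection{Crossing one wall}

In this subsection $W$ is a cylinder from $(g_0,\nu_0)$ to $(g_1,\nu_1)$ with
$SF=2$. We write $V^0,V^1$ for the spaces at its ends, mark the irreducible
critical points of $(g_1,\nu_1)$ with a prime, and normalize
\[ \mu(\theta_0)=2,\qquad \mu(\theta_1)=0 . \]

\begin{lem}\label{range}
The map $\bar f_*:H_q(\bar V^0)\to H_q(\bar V^1)$ is injective for $q\ne0$ and
surjective for $q\ne1$.
\end{lem}

\pf Let $R$ and $R'$ be cylinders over the reversed path. Let $H$ be a homotopy
from a constant path to $W$ followed by $R$, and let $H'$ be a homotopy from a
constant path to $R'$ followed by $W$. The perturbations at the free ends of
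$R$ and $R'$ may be chosen independently of the others. By Lemma
\ref{reducible}, the only solutions which are not regular are the reducibles on
$R$ and $R'$, which run from $\theta_1$ to $\theta_0$. We determine when they
can occur in a broken solution with irreducible endpoints.

A flow line lowers $\mu$ by at least one, and a solution on $W$ does not raise
it. By Remark \ref{circle}, an irreducible piece which starts at a reducible
point lowers $\mu$ by one more unit. Therefore:
\begin{itemize}
\item a chain of flow lines from $a'$ to $\theta_1$ requires $\mu(a')\geq1$;
\item a chain of flow lines from $\theta_0$ to $b$ requires $\mu(b)\le0$;
\item a possibly broken solution on $W$ from $a$ to $\theta_1$ requires
$\mu(a)\geq0$;
\item a possibly broken solution on $W$ from $\theta_0$ to $b'$ requires
$\mu(b')\le1$.
\end{itemize}
Apply this to the parts before and after the obstructed piece. That piece can
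occur in the compactification of a space only as follows.
\[
\begin{array}{l|l|l}
\hbox{space}&\hbox{necessary condition}&\hbox{in dimension at most one}\\ \hline
F_R(a',b),\ F_{R'}(a',b)&\mu(a')\geq1,\ \mu(b)\le0&\mu(a')=1,\ \mu(b)=0\\
F_H(a,b)&\mu(a)\geq0,\ \mu(b)\le0&\mu(a)=\mu(b)=0\\
F_{H'}(a',b')&\mu(a')\geq1,\ \mu(b')\le1&\mu(a')=\mu(b')=1
\end{array}
\]
The spaces in the last column are one-dimensional, and we do not use them.

The zero-dimensional spaces with irreducible endpoints are thus finite. For
$R,R',H,H'$ they define operators $j,j',\bar k,\bar k'$ on the spaces $\bar V$,
in all degrees. In the remaining one-dimensional spaces, every broken solution
has two regular zero-dimensional pieces. By Remark \ref{circle} these meet at
an irreducible point. Let $e,e'$ be the chain isomorphisms which Lemma
\ref{constant} attaches to the two constant paths. Counting boundary points
gives
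\begin{align*}
\bar\delta j=j\bar\delta,\qquad \bar\delta j'&=j'\bar\delta
   &&\hbox{on elements of degree}\ne1,\\
e-j\bar f&=\bar\delta\bar k+\bar k\bar\delta
   &&\hbox{on elements of degree}\ne0,\\
e'-\bar fj'&=\bar\delta\bar k'+\bar k'\bar\delta
   &&\hbox{on elements of degree}\ne1 .
\end{align*}

Let $\zeta$ be a cycle of degree $q\ne0$ with $\bar f\zeta=\bar\delta\xi$. Then
$\xi$ has degree $q+1\ne1$, so $e\zeta=\bar\delta(j\xi+\bar k\zeta)$. Hence
$\zeta$ is a boundary, which proves injectivity.

Any cycle of degree $q\neq1$ in $\bar V^1$ has the form $e'\zeta$ with $\zeta$
a cycle. Then $j'\zeta$ is a cycle, and
$e'\zeta=\bar fj'\zeta+\bar\delta\bar k'\zeta$. This proves surjectivity.
\epf

\begin{lem}\label{odd}
The number
\[ \kappa=\sum_{\mu(b)=0}m_{\theta_0b}\,n_{b\theta_1}
   +\sum_{\mu(a')=1}m_{\theta_0a'}\,n_{a'\theta_1} \]
is an odd integer.
\end{lem}

\pf The space $F_W(\theta_0,\theta_1)$ is a regular surface. By Remark
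\ref{circle}, its only broken solutions are those in
\[ F(\theta_0,b)\times F_W(b,\theta_1),\quad \mu(b)=0,\qquad\quad
   F_W(\theta_0,a')\times F(a',\theta_1),\quad \mu(a')=1 . \]
Each first factor is a finite union of free $U(1)$-orbits. On each orbit $h$ is
equivariant, so it has degree $\pm1$. Hence $\kappa$ is an integer, congruent
modulo two to the number of boundary circles of the compactified surface.

The group $U(1)$ acts on this surface, freely except at the one reducible
solution. Near that point the action is the standard one on
$\ker D_{\bA}\cong\CC$. So the quotient is a compact one-manifold, whose
boundary consists of the reducible solution and one point for each boundary
circle. The number of circles is therefore odd.
\epf

\begin{prop}\label{wall}
If $SF=2$ and $|\chi(g_0,\nu_0)-\chi(g_1,\nu_1)|=1$, then $I_W$ is an
equivalence.
\end{prop}

\pf Let $K$ be the cone of $f$, so that
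\[ K_q=V^0_{q-1}\oplus V^1_q,\qquad
   \Delta(\xi,\xi')=(-\delta\xi,\ f\xi+\delta\xi'). \]
Let $(\bar K,\bar\Delta)$ be the cone of $\bar f$. By (\ref{id1}) and
(\ref{id2}),
\[ \Phi:K\to\bar K,\qquad \Phi(\xi,\xi')=(v\xi,\ w\xi+v\xi') \]
is a chain map of degree $-2$. Reorder the summands in the cone of $I_W$, and
change the sign on the summand $\bar V^0$. That cone then becomes
\[ \RR[\Omega]\otimes(K\oplus\bar K[1]),\qquad
   B=\begin{pmatrix}\Delta&0\\ \Phi-u\pi&-\bar\Delta\end{pmatrix}. \]
So $(E,B_0)$ is the cone of $\Phi$. By Lemma \ref{contract}, it is enough to
show that $\Phi$ induces an isomorphism in homology.

The group $H_q(\bar K)$ is an extension of the kernel of $\bar f_*$ in degree
$q-1$ by its cokernel in degree $q$. By Lemma \ref{range} it vanishes for
$q\ne1$. Consequently
\[ \dim H_1(\bar K)=|\chi(\bar K)|=|\chi(g_0,\nu_0)-\chi(g_1,\nu_1)|=1 . \]

The kernel of $\pi:K\to\bar K$ is spanned by the cycles $(\theta_0,0)$, of
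degree three, and $(0,\theta_1)$, of degree zero. Consider the cycle
\[ \zeta=\Phi(\theta_0,0)
   =\Bigl(\,\sum_b m_{\theta_0b}\,b,\ \sum_{a'}m_{\theta_0a'}\,a'\Bigr)
   \in\bar K_1 . \]
Lift it to $K$ by the same formula and apply $\Delta$. The result lies in the
kernel of $\pi$, and its coefficient at $(0,\theta_1)$ is $\kappa$. So the
connecting homomorphism $H_1(\bar K)\to\RR\,(0,\theta_1)$ sends $[\zeta]$ to
$\kappa\,(0,\theta_1)$, which is not zero by Lemma \ref{odd}.

It follows that $[\zeta]$ spans $H_*(\bar K)$, and that the connecting
homomorphism is an isomorphism. By the long exact sequence, $H_*(K)$ is then
spanned by the class of $(\theta_0,0)$. The map $\Phi$ sends this class to
$[\zeta]$, so it is an isomorphism in homology.
\epf

\noindent{\bf Example.} The model case of \cite[Section 6.3]{MW}, read in the
unobstructed direction, has $V^0=\RR\theta_0$ and
$V^1=\RR\theta_1\oplus\RR a'$, with $\delta a'=\theta_1$ and $w\theta_0=a'$.
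Here $\kappa=1$ and $\zeta=(0,a')$. The map $I_W$ sends
$\Omega^n\otimes\theta_0$ to $\Omega^n\otimes1_{a'}$, which is homologous to
$\Omega^{n+1}\otimes\theta_1$. The remaining cycle $1\otimes\theta_1$ is the
boundary of $1\otimes\eta_{a'}$.

\subsection{Proof of topological invariance}

\noindent\underline{Proof of Theorem \ref{main}, Part II: arbitrary spectral flow.}
Suppose that $SF=2n>0$, and normalize $\mu(\theta_1)=0$. Join the two pairs by
an auxiliary path as in Lemma \ref{euler}. Along it, the index of the reducible
point goes from $2n$ to $0$ in steps of $\pm2$. So for each $i=1,\dots,n$ there
is a crossing at which it drops from $2i$ to $2i-2$. Let $p_i$ and $q_i$ be
non-degenerate pairs just before and just after such a crossing. Choose
cylinders
\[ (g_0,\nu_0)\to p_n\to q_n\to p_{n-1}\to\cdots\to p_1\to q_1\to(g_1,\nu_1). \]
Each $p_i\to q_i$ gives an equivalence, by Lemma \ref{euler} and Proposition
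\ref{wall}. The other cylinders have zero spectral flow, and give equivalences
by Part I. All of them are unobstructed, and so is any cylinder from an earlier
pair in the sequence to a later one. By repeated use of (\ref{compose}), the
map $I_W$ of the given path is homotopic to the composite of these
equivalences. So it is an equivalence.

If $SF<0$, the cylinder $R$ over the reversed path is unobstructed, and we have
just shown that $I_R$ is an equivalence. By Lemma \ref{contract}, formula
(\ref{G}) gives a homotopy inverse $I$ of $I_R$.

All these maps have degree zero when $\mu(\theta_0)-\mu(\theta_1)=SF$. They
therefore have degree $SF$ when both reducible points are put in degree zero.
Finally, the transpose of a chain homotopy equivalence is a homotopy
equivalence of the dual complexes, which gives the statement for cohomology.
\epf

\begin{rem}
For $SF=-2$, Marcolli and Wang define their map by adding correction terms to
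the counts on the obstructed cylinder. We have not rederived that chain level
formula, and the theorem does not require it. Their map is constructed as a
homotopy inverse of the unobstructed continuation map, as is ours, so the two
agree in homology.
\end{rem}

\end{document}
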